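\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{Solitons with arbitrarily many humps of the coupled Schr\"odinger--Boussinesq equations with conformable derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work concerns multi-hump solitons of the coupled Schr\"odinger--Boussinesq equations with conformable derivative. A travelling wave transformation reduces the equations to a generalized H\'enon--Heiles system, which we study when its kinetic energy is definite. We shoot along the unstable manifold of the origin and count the zeros of the short-wave amplitude modulo an explicit integer. This proves that, for suitable frequencies, solitons with arbitrarily many humps exist for every ratio of the nonlinear coefficients except one. The exceptional ratio is integrable and allows at most two humps. The parameter ranges are explicit and involve no small parameter. For nonpositive ratios, which include the second-harmonic generation model, we find the exact range in which multi-hump solitons exist and show that every number of humps occurs throughout it.
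\end{abstract}

\section{Introduction}
The coupled Schr\"odinger--Boussinesq system (SBS) models a packet of short waves interacting with a long wave. Its travelling waves obey
\begin{equation}\label{HH}
u''-\lambda_1^2u=\alpha_1uv,\qquad v''-\lambda_2^2v=\beta_1u^2+\gamma_1v^2 .
\end{equation}
By summing a series, Das \cite{Das} obtained two-hump, W-shaped and M-shaped solutions in two integrable cases: $\gamma_1=3\alpha_1$, and $\gamma_1=\alpha_1/2$ with $\lambda_1=\lambda_2$. The nonintegrable solution found there has one hump. Closed forms \cite{Anco,Das,Rao} are tied to special parameter values, and local bifurcation methods \cite{HP,Yew} reach only neighbourhoods of special values. We use a counting argument that has neither limitation. For $\alpha_1\beta_1>0$ and $\lambda_1,\lambda_2>0$ we prove the following about solitons in the sense of Definition~\ref{def}.
\begin{itemize}
\item For every ratio $\gamma_1/\alpha_1\ne3$ there is an explicit interval of values of $\lambda_1/\lambda_2$, for each of which \eqref{HH} has solitons with arbitrarily many humps. For the ratio $3$ no soliton has more than two (Theorem~\ref{main}).
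\item For $\gamma_1/\alpha_1\le0$, multi-hump solitons exist if and only if $\lambda_1>\lambda_2$, and then every number of humps occurs (Theorems~\ref{thB} and~\ref{thC}).
\end{itemize}

Sections~\ref{s2} and~\ref{s3} recall the conformable derivative and give the counting principle. Section~\ref{s4} reduces the SBS, reviews earlier work and sets up the shooting problem. Section~\ref{s5} analyses orbits that pass near the uncoupled soliton. The theorems are proved case by case in Section~\ref{s6}, and Section~\ref{s7} concludes.

\section{Properties of the conformable derivative}\label{s2}
For $0<\alpha\le1$ and $x>0$, the conformable derivative \cite{Khalil} is
\[
f^{(\alpha)}(x)=\lim_{\epsilon\to0}\frac{f(x+\epsilon x^{1-\alpha})-f(x)}{\epsilon}.
\]
For differentiable $f$ it equals $x^{1-\alpha}f'(x)$, the ordinary derivative with respect to $x^\alpha/\alpha$. Repeated subscripts below denote iterated conformable derivatives. Order one gives the classical equations.

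\section{Basic methodology of zero counting}\label{s3}
Finding bound states from the jumps of a zero count is a classical device for scalar equations, where the count jumps by one \cite{MTW}. We need a version for larger jumps.

\begin{lemma}\label{count}
Let $I$ be an interval, let $Z:I\to\{0,1,\dots,\infty\}$ be lower semicontinuous, and let $Z$ be finite on $\Sigma\subset I$. Suppose that $Z$ is constant near each point of $I\setminus\Sigma$ where it is finite. Suppose also that, for a fixed integer $D\ge1$, it takes only the values $Z(\tau_*)$ and $Z(\tau_*)+D$ near each $\tau_*\in\Sigma$. If
\[
I_n=\{\tau\in I:\ Z(\tau)\le n,\ Z(\tau)\equiv n \ (\mathrm{mod}\ D)\}
\]
is neither empty nor all of $I$, then $Z(\tau)=n$ for some $\tau\in\Sigma$.
\end{lemma}
\begin{proof}
The set $\{Z>n\}$ is open, and $Z$ modulo $D$ is constant near every point where $Z$ is finite. Hence $I_n$ is closed in $I$. If no point of $\Sigma$ has $Z=n$, then $Z+D\le n$ on $\Sigma\cap I_n$, so $I_n$ is also open. This contradicts the connectedness of $I$.
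\end{proof}

\section{Stationary form of the SBS equations}\label{s4}
The SBS with conformable derivative is
\begin{equation}\label{SBS}
\begin{aligned}
&i\big(E^{(\beta)}_t+\delta_1E^{(\alpha)}_x\big)+\delta_2E^{(\alpha)}_{xx}=\delta_3NE,\\
&N^{(\beta)}_{tt}+\mu_1N^{(\alpha)}_{xx}+\mu_2N^{(\alpha)}_{xxxx}+\mu_3(N^2)^{(\alpha)}_{xx}=\mu_4(|E|^2)^{(\alpha)}_{xx}.
\end{aligned}
\end{equation}
As in \cite{Das}, put $E=u(\xi)e^{i\eta}$ and $N=v(\xi)$, where $k_3\neq0$ and
\[
\eta=k_1\frac{x^\alpha}{\alpha}+k_2\frac{t^\beta}{\beta}+c_0,\qquad
\xi=k_3\Big(\frac{x^\alpha}{\alpha}-(\delta_1+2k_1\delta_2)\frac{t^\beta}{\beta}\Big)+\xi_0 .
\]
Then \eqref{SBS} holds whenever $(u,v)$ solves \eqref{HH} with
\begin{gather*}
\alpha_1=\frac{\delta_3}{\delta_2k_3^2},\qquad \beta_1=\frac{\mu_4}{\mu_2k_3^2},\qquad \gamma_1=-\frac{\mu_3}{\mu_2k_3^2},\\
\lambda_1^2=\frac{k_2+k_1(\delta_1+\delta_2k_1)}{\delta_2k_3^2},\qquad
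\lambda_2^2=-\frac{(\delta_1+2k_1\delta_2)^2+\mu_1}{\mu_2k_3^2}.
\end{gather*}
Throughout we assume $\lambda_1,\lambda_2>0$ and $\alpha_1\beta_1>0$. The latter means $\delta_2\delta_3\mu_2\mu_4>0$. The scaling
\[
s=\frac{\lambda_2\xi}{2},\quad U=\frac{4\sqrt{\alpha_1\beta_1}}{\lambda_2^2}\,u,\quad V=-\frac{4\alpha_1}{\lambda_2^2}\,v,\quad
\kappa=\frac{2\lambda_1}{\lambda_2},\quad \gamma=\frac{\gamma_1}{\alpha_1}
\]
turns \eqref{HH} into
\begin{equation}\label{S}
U''=(\kappa^2-V)U,\qquad V''=4V-\gamma V^2-U^2 .
\end{equation}
This system is invariant under $s\to-s$ and under $U\to-U$. For $\gamma>0$ it has the uncoupled solution $(0,V_0)$, where
\[
V_0(s)=\nu(\nu+1)\sech^2s,\qquad \nu(\nu+1)=6/\gamma,\quad \nu>0 .
\]

\begin{definition}\label{def}
A \emph{soliton} is a solution of \eqref{S} on $\mathbb R$ with $U\not\equiv0$, $V>0$ and $(U,V)\to0$ at $\pm\infty$. Its \emph{humps} are the local maxima of $|U|$, that is, of the profile of $|E|$.
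\end{definition}
For $\gamma\ge0$ the condition $V>0$ is automatic, since $V=\frac14e^{-2|s|}*(\gamma V^2+U^2)$.

System \eqref{S} also describes Schr\"odinger--KdV waves. Positive solutions of such systems have been found variationally \cite{AB,Colorado}. Anco et al.\ \cite{Anco} found an explicit solution with one zero along a curve in the $(\gamma,\kappa)$ plane. Hornick and Pelinovsky \cite{HP} recently analysed the finite sequence of local bifurcations from $(0,V_0)$ at $\kappa=\nu,\nu-1,\dots$. For $\gamma=0$, \eqref{S} is the second-harmonic generation system, whose positive solution is unique \cite{CW,Lopes}. Its multi-hump solutions were computed in \cite{Mih,YCM}, and numerical continuation in \cite{YCM} indicated the existence range $\kappa>2$. Yew \cite{Yew} proved their existence for $\kappa$ close to $2$. General theorems on multi-pulse orbits near a real saddle \cite{BLT,BB,Turaev} start from given orbits that satisfy nondegeneracy and geometric conditions. No such hypotheses are needed here.

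Put
\[
G(V)=2V^2-\tfrac{\gamma}{3}V^3,\qquad Q=U'^2+(V-\kappa^2)U^2 .
\]
The energy $Q+\frac12V'^2-G(V)$ is conserved. All solutions considered below have zero energy, so
\begin{equation}\label{En}
Q=G(V)-\tfrac12V'^2,\qquad Q'=U^2V' .
\end{equation}
If $U\not\equiv0$, its zeros are simple and $Q>0$ at each of them. There is at most one zero in any interval where $V<\kappa^2$, so a soliton has finitely many.

\begin{lemma}\label{basic}
Let $\gamma\kappa^2<6$, and let $(U,V)$ have zero energy with $U\not\equiv0$.
\begin{enumerate}
\item[(a)] If $\gamma>0$, then $V<6/\gamma$. For every $\gamma$, $G(V)>0$ wherever $V>0$.
\item[(b)] If $V>0$ and $Q\le0$ at a point, then $V'\ne0$ there. In the direction in which $V$ decreases, it reaches zero in finite time, and $U$ has no zero on the way.
\item[(c)] If $0<V\le K$ on an interval of length at least one, then $|U|+|U'|\le C(K,\gamma,\kappa)$ there.
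\item[(d)] If $V$ is positive and bounded on $\mathbb R$ and $U$ has $n<\infty$ zeros, then $(U,V)$ is a soliton with exactly $n+1$ humps.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $V\ge6/\gamma>\kappa^2$, then $Q>0\ge G(V)$, contrary to \eqref{En}. The second claim follows.

(b) We have $V'^2=2G-2Q>0$. By reversibility assume $V'<0$. While $V>0$ and $V'<0$, the function $Q$ strictly decreases. Thus $Q<0$, which excludes zeros of $U$, and $V'^2\ge-2Q$ stays away from zero.

(c) On a unit subinterval, multiply the second equation of \eqref{S} by a fixed cutoff function and integrate by parts twice. This bounds $\int U^2$ over the middle third. The bound follows because $U$ solves a linear equation with bounded coefficient.

(d) By (b), $Q>0$ on $\mathbb R$. Hence $m=-U'/U$ satisfies
\begin{equation}\label{ric}
m'=m^2+V-\kappa^2=Q/U^2>0\qquad\text{where }U\neq0.
\end{equation}
Beyond the last zero we have $m\le\kappa$, since otherwise $m$ would blow up. So $m$ has a finite limit $m_\infty$ at $+\infty$. By (c), the functions $U$, $V''$, $V'$ and $m''$ are bounded near $+\infty$. It follows in turn that $m'\to0$, $V\to\kappa^2-m_\infty^2$, $V'\to0$ and $Q\to0$. The limit of $V$ is therefore a zero of $G$ in $[0,\kappa^2]$, so it is $0$. As $U$ is bounded, $m_\infty=\kappa$ and $U\to0$. The same holds at $-\infty$ by reversibility. By \eqref{ric}, $|U|$ has exactly one critical point in each of its $n+1$ nodal intervals.
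\end{proof}

We now define the shooting family, still assuming $\gamma\kappa^2<6$. The local unstable manifold of the origin is a smooth graph
\[
(U',V')=(\kappa U,2V)+O(U^2+V^2)
\]
over a disc $U^2+V^2\le r^2$. Take $r$ so small that $r<\kappa^2$, $|\gamma|r<4$, and $U^2+V^2$ increases along nonzero orbits in the disc. For $0\le\tau\le\pi/2$, consider the solution on this manifold with $(U,V)(0)=r(\sin\tau,\cos\tau)$. Different values of $\tau$ give different orbits.

Let $0<\tau<\pi/2$. On $(-\infty,0]$ we have $U>0$, because the line $U=0$ in the disc is invariant. Then $U''>0$, and so $U'>0$. Also $V>0$ there, since at a nonpositive minimum \eqref{S} would give $V''<0$. Let $(-\infty,T(\tau))$ be the maximal interval on which the solution exists and $V>0$. Let $Z(\tau)$ be the number of zeros of $U$ in this interval, and let $\Sigma$ be the set of $\tau$ that give solitons.

\begin{lemma}\label{shoot}
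The function $Z$ is lower semicontinuous, and $Z=0$ near $\pi/2$. Suppose that $\tau\notin\Sigma$, $Z(\tau)<\infty$, and $V$ is bounded on $(-\infty,T)$. Then $T<\infty$, $V'(T)<0$, and $Z$ is constant near $\tau$.
\end{lemma}
\begin{proof}
Simple zeros persist, which gives lower semicontinuity. Under the stated assumptions, Lemma~\ref{basic}(d) gives $T<\infty$. The solution stays bounded up to $T$, so $V(T)=0$. At $T$, \eqref{En} reads $U'^2+\frac12V'^2=\kappa^2U^2$. Hence $U(T)\ne0$ and $V''(T)<0$. Since $V>0$ before $T$, this forces $V'(T)<0$. Continuous dependence shows that $Z$ is locally constant. For $\tau=\pi/2$ we have $V\ge0$ on $(-\infty,0]$ and $V(0)=0$, so the same argument applies with $T=0$ and no zeros.
\end{proof}

\section{The resonance test for Eq.~(\ref{S})}\label{s5}
In this section $\gamma>0$ and $0<\kappa<\nu$, so that $\gamma\kappa^2<6$. Write
\[
J=\lceil\nu-\kappa\rceil\ge1,\qquad l=\lfloor\nu\rfloor,\qquad \theta=\nu-l .
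\]
Near $(0,V_0)$, the component $U$ is governed by the P\"oschl--Teller equation
\begin{equation}\label{PT}
\psi''=(\kappa^2-V_0)\psi .
\end{equation}
Put $Q_\psi=\psi'^2+(V_0-\kappa^2)\psi^2$. We use the solutions
\[
\varphi_{\pm\kappa}(s)=e^{\pm\kappa s}\,{}_2F_1\big(-\nu,\nu+1;1\pm\kappa;\tfrac12(1+\tanh s)\big),
\]
the lower sign only when $\kappa<1$. They equal $e^{\pm\kappa s}(1+O(e^{2s}))$ as $s\to-\infty$.

The eigenvalues of $-\partial_s^2-V_0$ are $-(\nu-n)^2$ for integers $0\le n<\nu$. Exactly $J$ of them lie below $-\kappa^2$, so $\varphi_\kappa$ has $J$ zeros by Sturm's oscillation theorem. If $\psi$ is independent of $\varphi_\kappa$, then $\psi/\varphi_\kappa$ runs monotonically through all of $\mathbb R$ before the first zero of $\varphi_\kappa$. So $\psi$ vanishes there. In particular, \emph{every solution of \eqref{PT} has a zero}.

A sequence of solutions makes a \emph{passage} at times $q_i$ if $(U_i,V_i)(q_i+\cdot)\to(0,V_0)$ in $C^1_{\rm loc}$. The passage has \emph{profile} $\psi\not\equiv0$ if suitable multiples of $U_i(q_i+\cdot)$ converge to $\psi$ in $C^1_{\rm loc}$. A profile exists along a subsequence, and it solves \eqref{PT}. The \emph{zeros of the passage} are the zeros of $U_i$ that converge, after translation, to those of $\psi$.

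As $\tau\to0$, the shooting solutions make a passage at a fixed time. Since $U$ is positive and increasing on $(-\infty,0]$, the profile is bounded at $-\infty$. It is therefore $\varphi_\kappa$, and no zeros precede those of the passage.

For the rest of this section we assume $\kappa<2$ and the nonresonance condition
\begin{equation}\label{NR}
\nu-\kappa\notin\mathbb Z;\qquad\text{if }\kappa<1,\text{ also }\ \nu\notin\mathbb Z\ \text{ and }\ \nu+\kappa\notin\mathbb Z .
\end{equation}

\begin{lemma}\label{lin}
(a) Let $\kappa\ge1$. Then $\varphi_\kappa$ is unbounded at $+\infty$. Moreover, $Q_\psi\to-\infty$ at each end where a solution $\psi$ is unbounded.

(b) Let $\kappa<1$. If $\psi=a\varphi_{-\kappa}+b\varphi_\kappa$, then $Q_\psi(-\infty)=-4\kappa^2ab$. Both $\varphi_{\pm\kappa}$ are unbounded at $+\infty$, and $\varphi_{-\kappa}$ has $l+1$ zeros. The limit $Q_{\varphi_\kappa}(+\infty)$ has the sign of $\theta-\kappa$, and $Q_{\varphi_{-\kappa}}(+\infty)$ has the sign of $1-\kappa-\theta$.
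\end{lemma}
\begin{proof}
(a) By \eqref{NR}, $-\kappa^2$ is not an eigenvalue. If $\psi$ is unbounded at $+\infty$, then $Q_\psi'=\psi^2V_0'\sim-Ce^{(2\kappa-2)s}$ with $C>0$. The other end is symmetric.

(b) The first formula follows from $Q_\psi=(\psi'-\kappa\psi)(\psi'+\kappa\psi)+V_0\psi^2$, with an error $O(e^{(2-2\kappa)s})$. The Gauss connection formula \cite[\S15.10]{DLMF} gives, for $p=\pm\kappa$,
\begin{gather*}
\varphi_p(s)=A_p\,\varphi_{-p}(-s)+B_p\,\varphi_p(-s),\\
A_p=\frac{\Gamma(1+p)\Gamma(p)}{\Gamma(1+p+\nu)\Gamma(p-\nu)},\qquad B_p=\frac{\sin\pi\nu}{\sin\pi p}.
\end{gather*}
Thus $Q_{\varphi_p}(+\infty)=-4\kappa^2A_pB_p$. By \eqref{NR}, the numbers $A_\kappa$, $B_\kappa$, $A_{-\kappa}$, $B_{-\kappa}$ are nonzero. Their signs are, respectively,
\[
(-1)^J,\qquad(-1)^l,\qquad-(-1)^{\lceil\nu+\kappa\rceil},\qquad-(-1)^l .
\]
Now $J=l$ if $\theta<\kappa$, and $J=l+1$ otherwise. Likewise $\lceil\nu+\kappa\rceil=l+1$ if $\theta<1-\kappa$, and it is $l+2$ otherwise. This gives the signs of the limits. Finally, $\varphi_{-\kappa}$ vanishes before the first zero of $\varphi_\kappa$, so it has $J$ or $J+1$ zeros by Sturm separation. The sign of $B_{-\kappa}$ shows that this number has the parity of $l+1$. Hence it is $l+1$.
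\end{proof}

Next we follow orbits through a neighbourhood of the origin. Fix $\omega\in(\kappa,2)$, with $\omega>2\kappa$ if $\kappa<1$. Fix $0<\varepsilon<\min(1,2\kappa^2/3)$ with $(\gamma+1)\varepsilon\le4-\omega^2$. Define $s_\varepsilon>0$ by $V_0(s_\varepsilon)=\varepsilon$, and put $R=U^2+U'^2/\kappa^2$.

\begin{lemma}\label{take}
Let $(U_i,V_i)$ have zero energy, with $U_i\not\equiv0$ and $0<V_i(0)\to0$. Suppose that at $s=0$ either
\begin{enumerate}
\item[(i)] $\kappa<1$, $Q_i>0$ and $V_iR_i/Q_i\to0$; or
\item[(ii)] $\kappa\ge1$, $U_i=0$ and $V_i'\ge0$.
\end{enumerate}
Then there is a passage at times $q_i\to\infty$, with $0<V_i\le\varepsilon$ on $[0,q_i-s_\varepsilon]$ and $\max_{[0,q_i]}R_i\to0$. If $U_i(0)U_i'(0)\ge0$, then $U_i$ has no zero in $(0,q_i-s_\varepsilon]$ and the profile is $\varphi_\kappa$.
\end{lemma}
\begin{proof}
Drop the index and put $w=V(0)$. Call an interval \emph{good} if $0<V\le\varepsilon$ and $R\le\varepsilon V$ on it. On a good interval $[p,s]$ we have $V''\ge\omega^2V$ and $|R'|\le2\kappa R$. Comparison with a hyperbolic cosine gives
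\begin{equation}\label{cosh}
e^{\omega(s-p)}\le\frac{2V(s)}{V(p)}\ \text{ if }V'(p)\ge0,\qquad
e^{\omega(s-p)}\le\frac{2V(p)}{V(s)}\ \text{ if }V'(s)\le0 .
\end{equation}
Note also that $Q\le2V^2$, and that $|V'|\le2V$ when $Q\ge0$.

In case (ii), $R(0)\le2w^2$. Put $\vartheta=2\kappa/\omega\in(1,2)$. As long as $[0,s]$ is good,
\[
R(s)\le2w^2(2V(s)/w)^{\vartheta}\le8w^{2-\vartheta}V(s).
\]

In case (i), put $\sigma=wR(0)/Q(0)$, so that $\sigma\to0$ and $R(0)\le2\sigma w$. If $V'(0)\ge0$, set $y=0$. Otherwise let $[0,y)$ be the maximal good interval on which $V'<0$ and $Q>Q(0)/2$. On it, \eqref{cosh} gives $V\le2we^{-\omega s}$, while $V^2\ge Q(0)/4$. So $y$ is finite, and for $s\le y$,
\[
Q(0)-Q(s)\le\int_0^sR|V'|\le\frac{4\sigma Q(0)}{\omega-2\kappa},\qquad
R(s)\le\frac{2wR(0)}{V(s)}\le8\sigma V(s).
\]
For large $i$, the interval can therefore end only with $V'(y)=0$. As long as $[y,s]$ is good, \eqref{cosh} gives $R(s)\le R(y)e^{\omega(s-y)}\le16\sigma V(s)$.

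In both cases $R=o(1)V$ uniformly. Hence the interval stays good until the exponentially growing $V$ reaches $\varepsilon$. Call this time $q_i-s_\varepsilon$. By \eqref{En}, the state at this time converges to that of $(0,V_0)$ at $-s_\varepsilon$. This gives the passage, and $q_i\to\infty$ because $V_i(0)\to0$.

If $U(0)U'(0)\ge0$, then $|U|$ increases on $[0,q_i-s_\varepsilon]$, since $V<\kappa^2$ there. Every profile is then bounded at $-\infty$, and so is a multiple of $\varphi_\kappa$.
\end{proof}

\begin{lemma}\label{exit}
Suppose that shooting solutions make a passage at times $q_i<T(\tau_i)$, with profile $\psi=\varphi_{\pm\kappa}$. If $Q_\psi(+\infty)<0$, then for large $i$ the zeros of the passage are the last zeros before $T(\tau_i)$. If $Q_\psi(+\infty)>0$, the next zeros are those of a further passage before $T(\tau_i)$, with profile $\varphi_\kappa$.
\end{lemma}
\begin{proof}
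In the first case, fix $L>0$ beyond the zeros of $\psi$ with $Q_\psi(L)<0$. For large $i$ we have $Q_i<0$ and $V_i'<0$ at $q_i+L$. Now apply Lemma~\ref{basic}(b).

In the second case $\kappa<1$. For large $s$ we have $\psi\psi'>0$ and
\[
V_0\,(\psi^2+\psi'^2/\kappa^2)/Q_\psi=O(e^{(2\kappa-2)s}).
\]
If $L_i\to\infty$ slowly enough, no other zeros occur up to $q_i+L_i$, and Lemma~\ref{take}(i) applies there with $U_iU_i'>0$.
\end{proof}

\begin{lemma}\label{leave}
Let $\tau_i\to\tau_*\in\Sigma$ with $Z(\tau_i)>j=Z(\tau_*)$, and let $z_i$ be the $(j+1)$th zero of $U_i$. If $\kappa\ge1$, the next zeros after $z_i$ are those of a passage with profile $\varphi_\kappa$. If $\kappa<1$, then $z_i$ is the first zero of a passage with profile $\varphi_{-\kappa}$. In both cases the passage occurs before $T(\tau_i)$.
\end{lemma}
\begin{proof}
Continuous dependence gives $z_i\to\infty$, and Lemma~\ref{basic}(b) gives $Q_i>0$ on $(-\infty,z_i]$. Fix $X$ beyond the last hump of the soliton. By \eqref{ric}, $\log|U_i|$ is concave on $[X,z_i)$, and its slope at $X$ is uniformly negative. So $|U_i|$ decreases there and, using \eqref{S} for the derivative,
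\begin{equation}\label{dec}
|U_i(s)|+|U_i'(s)|\le Ce^{-s/C}\qquad(X\le s\le z_i).
\end{equation}
Two facts hold along every subsequence.

(A) \emph{There is no passage at times $p_i$ with $p_i\to\infty$ and $z_i-p_i\to\infty$.} Indeed, its profile would be a solution of \eqref{PT} without zeros.

(B) \emph{The hypotheses of Lemma~\ref{take} cannot hold in reversed time at points $y_i\le z_i$ with $y_i\to\infty$.} Otherwise there would be a passage at times $p_i$ with $y_i-p_i\to\infty$ and $\max_{[p_i,y_i]}R_i\to0$. Since $R_i$ has a positive limit at each fixed point, $p_i\to\infty$. This contradicts (A).

It suffices to prove the lemma along subsequences on which the state at $z_i$ converges. By \eqref{En} and \eqref{dec}, the limit is the origin or a point of the orbit $(0,V_0)$.

Suppose it is the origin. At $z_i$ we have $Q_i=\kappa^2R_i$, so (B) excludes $\kappa<1$. For $\kappa\ge1$, (B) forces $V_i'(z_i)>0$ for large $i$, and Lemma~\ref{take}(ii) gives the claim.

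Suppose it lies on $(0,V_0)$. Then $z_i$ is the first zero of a passage with some profile $\psi$. Before its first zero, $|\psi|$ is nonincreasing and $Q_\psi\ge0$. Thus $\psi$ is unbounded at $-\infty$, and Lemma~\ref{lin}(a) excludes $\kappa\ge1$. For $\kappa<1$, write $\psi=a\varphi_{-\kappa}+b\varphi_\kappa$ with $a\ne0$. If $Q_\psi(-\infty)>0$, then, as in Lemma~\ref{exit}, hypothesis (i) holds at $z_i-L_i$ for slowly growing $L_i$. This contradicts (B). Hence $Q_\psi(-\infty)=0$, and $b=0$ by Lemma~\ref{lin}(b).
\end{proof}

We record one more consequence for $\kappa<1$. Between the two passages of Lemma~\ref{exit}, and between the soliton and the passage of Lemma~\ref{leave},
\begin{equation}\label{gap}
V_i\le\varepsilon\quad\text{outside windows of fixed length around the two pieces.}
\end{equation}
In the first situation this follows from Lemma~\ref{take} and the choice of $L_i$. In the second, a failure of \eqref{gap}, together with \eqref{dec}, would produce a passage forbidden by (A).

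\section{Solitons of the SBS in nonintegrable and integrable cases}\label{s6}
We write $h$ for the number of humps. By Lemma~\ref{basic}(d), a point $\tau\in\Sigma$ gives $h=Z(\tau)+1$.

\subsection{Case I: $\gamma>0$, $\kappa<\min(2,\nu)$}
\begin{theorem}\label{thA}
Let $\gamma>0$ and $0<\kappa<\min(2,\nu)$, and assume \eqref{NR}. Then \eqref{S} has $h$-hump solitons for infinitely many $h$. In rows 1--4 of Table~\ref{tab}, such a soliton exists for every $h\ge1$ listed in the last column.
\end{theorem}

\begin{table}[ht]
\centering
\caption{Hump numbers given by Theorem~\ref{thA}, with $J=\lceil\nu-\kappa\rceil$ and $\theta=\nu-\lfloor\nu\rfloor$. The numbers $Z_0$ and $D$ are used in the proof.}\label{tab}
\medskip
\begin{tabular}{clccl}\hline
Row&Conditions&$Z_0$&$D$&Hump numbers\\ \hline\hline
1&$\kappa\ge1$&$J$&$J+1$&$h\equiv0,1\pmod{J+1}$\\
2&$\kappa<1$, \ $1-\kappa<\theta<\kappa$&$J$&$J+1$&$h\equiv0,1\pmod{J+1}$\\
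3&$\kappa<1$, \ $\theta<\min(\kappa,1-\kappa)$&$J$&$2J+1$&$h\equiv1,J+1\pmod{2J+1}$\\
4&$\kappa<1$, \ $\theta>\max(\kappa,1-\kappa)$&$\infty$&$J$&$h\equiv1\pmod J$\\
5&$\kappa<\theta<1-\kappa$&$\infty$&$\infty$&infinitely many $h$\\ \hline
\end{tabular}
\end{table}

\begin{proof}
By Lemmas~\ref{lin} and~\ref{exit}, a passage with profile $\varphi_\kappa$ contributes $J$ zeros. In rows 1--3 these are the last zeros. In rows 4 and 5 another passage of the same kind follows, and this repeats any prescribed number of times. Hence $Z(\tau)\to Z_0$ as $\tau\to0$.

Now let $\tau_i\to\tau_*\in\Sigma$ with $Z(\tau_i)>Z(\tau_*)$, and apply Lemma~\ref{leave}. In row 1 the count increases by $1+J$. In the other rows, a passage with profile $\varphi_{-\kappa}$ contributes $l+1$ zeros. These are the last zeros in rows 2 and 4. In rows 3 and 5 a passage with profile $\varphi_\kappa$ follows. We have $l=J$ in rows 2 and 3, and $l+1=J$ in rows 4 and 5. So $Z(\tau_i)-Z(\tau_*)\to D$ in every row.

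\emph{Rows 1--4.} By Lemmas~\ref{basic}(a) and~\ref{shoot}, Lemma~\ref{count} applies on $I=(0,\pi/2)$. If $n\equiv0\pmod D$, then $I_n$ contains the points near $\pi/2$ but not those near $0$. In rows 1--3, if $n\equiv J\pmod D$, then $I_n$ contains the points near $0$ but not those near $\pi/2$. Each such $n\ge0$ gives a soliton with $h=n+1$.

\emph{Row 5.} Here we use the classical relation between action differences and areas in a Poincar\'e section (compare \cite{MMP}). Suppose that every soliton has at most $n_0$ zeros. Let $(0,\tau_1)$ be the component of $\{Z>n_0\}$ adjacent to $0$. It contains no point of $\Sigma$. Each set $\{Z\le n\}$ is therefore open and closed in it, and is empty because $Z_0=\infty$. Thus $Z=\infty$ on $(0,\tau_1)$. Since $\tau_1<\pi/2$ and $Z(\tau_1)\le n_0$, Lemma~\ref{shoot} gives $\tau_1\in\Sigma$.

For $0<\tau<\tau_1$, let $z_n(\tau)$ be the $n$th zero of $U$, and define the smooth functions
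\[
\mathcal C_n(\tau)=(V,V')(z_n(\tau)),\qquad S_n(\tau)=\int_{-\infty}^{z_n(\tau)}(2U'^2+V'^2)\,ds .
\]
The arcs $\mathcal C_n$ lie in the bounded open set $\Omega=\{V>0,\ V'^2<2G(V)\}$. By \eqref{En}, a point of $\Omega$ together with $U=0$ determines the solution up to the sign of $U$. Hence these arcs are simple and pairwise disjoint.

Differentiating the energy relation in $\tau$ and using \eqref{S} gives
\[
\partial_\tau(2U'^2+V'^2)=(2U'\partial_\tau U+V'\partial_\tau V)' .
\]
All terms decay exponentially at $-\infty$. Integrating and using $U(z_n)=0$, we obtain
\begin{equation}\label{dS}
dS_n=V'\,dV\quad\text{along }\mathcal C_n .
\end{equation}

Let $n>n_0+J$. As $\tau$ tends to either end of $(0,\tau_1)$, the zero $z_n$ belongs to a passage with profile $\varphi_\kappa$, and $z_{n+J}$ is the corresponding zero of the next passage. So $\mathcal C_n$ and $\mathcal C_{n+J}$ have the same end points, which lie on $\partial\Omega$.

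Wherever $0<V\le\varepsilon$,
\[
(2UU'+VV')'=2U'^2+V'^2+(2\kappa^2-3V)U^2+(4-\gamma V)V^2\ge2U'^2+V'^2 .
\]
The contributions to $S_n$ from the initial tail and from the gaps in \eqref{gap} are thus bounded by boundary terms. In the limit these are arbitrarily small if the windows are long. It follows that $S_n$ has a finite limit at each end of $(0,\tau_1)$, and that $S_{n+J}-S_n\to\int_{\mathbb R}V_0'^2$ at both ends. By \eqref{dS}, the improper integrals below converge and
\begin{equation}\label{area}
\int_{\mathcal C_{n+J}}V'\,dV=\int_{\mathcal C_n}V'\,dV .
\end{equation}

Green's formula holds for Jordan curves made of these arcs. To see this, cut the arcs at small circles about their end points, close them along the circles, and let the radii tend to zero. If the two end points differ, then $\mathcal C_n$ and $\mathcal C_{n+J}$ bound a Jordan domain whose area is zero by \eqref{area}. This is impossible. If the end points coincide, then $\mathcal C_n,\mathcal C_{n+J},\mathcal C_{n+2J},\dots$ close up to Jordan curves that enclose the same positive area. Any two of them meet in only one point, so their interiors are nested or disjoint. Equal areas exclude nesting. But a bounded set cannot contain infinitely many disjoint domains of equal positive area. This contradiction completes the proof.
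\end{proof}

For example, $\gamma_1=2\alpha_1$ and $\lambda_2=2\lambda_1$ give $\kappa=1$ and $J=1$, so every number of humps occurs. For fixed $\kappa<1$, every $\gamma$ slightly above the integrable value $3$ lies in row 4 with $J=1$, and again every $h$ occurs. Every $\gamma$ slightly below $3$ lies in row 3, which gives all $h$ not divisible by $3$.

\subsection{Case II: $\kappa>2$}
\begin{theorem}\label{thB}
Let $\kappa>2$.
\begin{enumerate}
\item[(a)] If $\gamma>0$ and $\kappa<\nu$, there is an $h$-hump soliton for each $1\le h\le\lceil\nu-\kappa\rceil$.
\item[(b)] If $3\gamma\kappa^2<2$, in particular if $\gamma\le0$, there is an $h$-hump soliton for every $h\ge1$.
\end{enumerate}
\end{theorem}
\begin{proof}
In both cases $\gamma\kappa^2<6$. Choose $\varepsilon>0$ so that $\omega_1=\sqrt{\kappa^2-\varepsilon}$ exceeds $\omega_2=\sqrt{4+|\gamma|\varepsilon}$. Given $\tau_*\in\Sigma$, take $X$ so that its solution has $V<\varepsilon$ and $U\ne0$ on $[X,\infty)$. We claim that
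\begin{equation}\label{low}
V<\varepsilon\quad\text{on }[X,T(\tau))\quad\text{for all $\tau$ near }\tau_* .
\end{equation}

Otherwise there are $\tau_i\to\tau_*$ and first times $q_i\in(X,T(\tau_i))$ with $V_i(q_i)=\varepsilon$. Then $q_i\to\infty$. The minimum $w_i$ of $V_i$ on $[X,q_i]$ tends to zero and is attained at an interior point $y_i$. At that point $U_i'^2\ge Q_i=G(w_i)\ge w_i^2$ for large $i$. Move from $y_i$ in a direction in which $|U_i|$ increases, up to an end point $p_i\in\{X,q_i\}$, and put $d_i=|p_i-y_i|$. Comparison in \eqref{S} gives
\[
V_i(p_i)\le w_i\cosh\omega_2d_i,\qquad |U_i(p_i)|\ge\omega_1^{-1}w_i\sinh\omega_1d_i .
\]
Since $V_i(p_i)$ is bounded away from zero, $d_i\to\infty$ and $|U_i(p_i)|\to\infty$. This contradicts Lemma~\ref{basic}(c) and proves \eqref{low}. Consequently $Z$ takes only the values $Z(\tau_*)$ and $Z(\tau_*)+1$ near $\tau_*$.

(a) For small $\tau$, the first passage gives $Z(\tau)\ge\lceil\nu-\kappa\rceil$. Apply Lemma~\ref{count} with $D=1$ to each $n<\lceil\nu-\kappa\rceil$.

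(b) Put $K=3\kappa^2$, so that $\gamma K<2$. If $V=K$ and $V'=0$, then \eqref{En} gives $U^2\le3G(K)/K$, and hence
\[
V''\ge K(1-\gamma K/2)>0 .
\]
So the first contact of $V$ with the level $K$ is transversal. The set $O$ of those $\tau$ for which $V$ reaches $K$ before $T(\tau)$ is therefore open. It contains all small $\tau$, because $V'=\sqrt{2G(V)}>0$ up to the level $K$ when $\tau=0$. It contains no point near $\pi/2$.

Let $\tau_0=\sup O$. For $\tau\ge\tau_0$ we have $V<K$ on $(-\infty,T)$. If $Z(\tau_0)$ were finite, then Lemma~\ref{shoot} (when $\tau_0\notin\Sigma$) or \eqref{low} (when $\tau_0\in\Sigma$) would give a neighbourhood of $\tau_0$ disjoint from $O$. So $Z(\tau_0)=\infty$. Lemma~\ref{count} on $[\tau_0,\pi/2)$ with $D=1$ now gives every $n\ge0$.
\end{proof}

\subsection{Case III: $\gamma\le0$, $\kappa\le2$}
The next theorem shows that the threshold $\kappa=2$ is exact for $\gamma\le0$.

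\begin{theorem}\label{thC}
If $\gamma\le0$ and $0<\kappa\le2$, every soliton has exactly one hump.
\end{theorem}
\begin{proof}
At a maximum of $V$ we have $U^2\ge G'(V)>0$ and $(V-\kappa^2)U^2\le G(V)\le\frac12VG'(V)$. Hence $V\le2\kappa^2\le8$ everywhere. By Sturm comparison, zeros of $U$ are at least $\pi/\kappa\ge\pi/2$ apart.

Put $b=\sqrt{1-\gamma}$, $d=4-\kappa^2\ge0$ and $W=bV-|U|$. Where $U\ne0$, \eqref{S} gives the two equivalent identities
\begin{align}
W''&=(\kappa^2+b|U|-\gamma V)W+bdV,\label{W1}\\
W''-4W&=(b|U|-\gamma V)W+d|U| .\label{W2}
\end{align}
At a negative minimum of $W$ we have $|U|>bV$ and $W''\ge0$. So \eqref{W1} shows that $W\ge-bd/(1-2\gamma)$ on $\mathbb R$. Where $W<0$, we also have $b|U|-\gamma V\le(1-2\gamma)|U|/b$. Thus \eqref{W2} gives
\begin{equation}\label{W3}
W''\ge4W\qquad\text{wherever }U\ne0 .
\end{equation}
At a zero of $U$ we have $W=bV$ and $U'^2\le G(V)\le\frac83b^2V^2$. Therefore
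\[
|U'|\le2\varrho W\ \text{ with }\ \varrho=\sqrt{2/3},\qquad W'(s\pm)=bV'\mp|U'| .
\]

Suppose that $U$ has zeros. Up to the first one, $e^{2s}(W'-2W)$ is nondecreasing by \eqref{W3}, and it vanishes at $-\infty$. At the first zero, then, $bV'\ge2(1-\varrho)W>0$. By reversibility, $V'<0$ at the last zero. So there are consecutive zeros $p<q$ with $V'(p)>0\ge V'(q)$. They satisfy $W'(p+)\ge-2\varrho W(p)$ and $W'(q-)\le2\varrho W(q)$. Multiplying \eqref{W3} by $\cosh(2s-p-q)$ and integrating over $(p,q)$ gives
\[
2\big(W(p)+W(q)\big)\tanh(q-p)\le W'(q-)-W'(p+)\le2\varrho\big(W(p)+W(q)\big).
\]
This is impossible, since $\tanh(\pi/2)>0.9>\varrho$. Hence $U$ has no zero, and Lemma~\ref{basic}(d) applies.
\end{proof}

For $\gamma=0$, Theorems~\ref{thB}(b) and~\ref{thC} prove the existence range found numerically in \cite{YCM}, and extend the local existence result of \cite{Yew} to all of that range.

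\subsection{Case IV: $\gamma=3$}
Here \eqref{S} is a stationary fifth-order KdV flow \cite{Fordy}. The following bound is an instance of the classical finite-gap argument \cite{Lax,Novikov}. We include a proof for completeness.

\begin{theorem}\label{thD}
If $\gamma=3$, every soliton has at most two humps.
\end{theorem}
\begin{proof}
Let $\psi$ be an eigenfunction of $-\partial_s^2-V$ with eigenvalue $-\lambda^2$, $\lambda>0$. By \eqref{S}, the function
\[
P=U^2+4(\kappa^2-\lambda^2)\big(V-2(1-\lambda^2)\big)
\]
satisfies $P'''=4(\lambda^2-V)P'-2V'P$. It follows that $P\psi'-\frac12P'\psi$ is a decaying solution of the same equation as $\psi$. Hence $P\psi'/\psi-\frac12P'$ is constant. Its limits at $\pm\infty$ are $\pm8\lambda(\kappa^2-\lambda^2)(1-\lambda^2)$, so $\lambda\in\{1,\kappa\}$. There are thus at most two negative eigenvalues, and the eigenfunction $U$ has at most one zero. Finally, $V>\kappa^2$ somewhere, and there $G(V)\ge Q>0$. This gives $\gamma\kappa^2<6$, so Lemma~\ref{basic}(d) applies.
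\end{proof}

\noindent\textbf{Solutions of the SBS.} Each soliton of \eqref{S} gives the following solution of \eqref{SBS}:
\begin{equation}\label{sol}
E=\frac{\lambda_2^2}{4\sqrt{\alpha_1\beta_1}}\,U\Big(\frac{\lambda_2\xi}{2}\Big)e^{i\eta},\qquad
N=-\frac{\lambda_2^2}{4\alpha_1}\,V\Big(\frac{\lambda_2\xi}{2}\Big).
\end{equation}
The shift $\xi_0$ can be chosen so that all humps lie in $x>0$ at any prescribed time. The cases above combine into the main result.

\begin{theorem}\label{main}
Let $0<\alpha,\beta\le1$ and $\delta_2\delta_3\mu_2\mu_4>0$, and fix $k_1,k_3$ with $\lambda_2^2>0$.
\begin{enumerate}
\item[(a)] If $\delta_2\mu_3+3\delta_3\mu_2\ne0$, there is an open interval of frequencies $k_2$, for each of which \eqref{SBS} has solitons \eqref{sol} with arbitrarily many humps.
\item[(b)] If $\delta_2\mu_3+3\delta_3\mu_2=0$, then for every $k_2$ with $\lambda_1^2>0$, all solitons \eqref{sol} have at most two humps.
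\end{enumerate}
\end{theorem}
\begin{proof}
The coefficients fix $\gamma=-\delta_2\mu_3/(\delta_3\mu_2)$. Any $\kappa>0$ is obtained by taking
\[
k_2=\tfrac14\kappa^2\lambda_2^2\delta_2k_3^2-k_1(\delta_1+\delta_2k_1).
\]
Part (b) is the case $\gamma=3$, covered by Theorem~\ref{thD}. For $\gamma\le0$, apply Theorem~\ref{thB}(b) with any $\kappa>2$. For $0<\gamma<3$ we have $\nu>1$, and Theorem~\ref{thA} applies to all $\kappa\in(1,\min(2,\nu))$ with at most one exception. For $\gamma>3$ we have $\nu<1$, and Theorem~\ref{thA} applies to all $\kappa\in(0,\nu)$ with $\kappa\neq1-\nu$.
\end{proof}

\section{Conclusions}\label{s7}
For $\alpha_1\beta_1>0$, the integrable ratio $\gamma_1=3\alpha_1$ solved in \cite{Das} is the only ratio at which the number of humps is bounded. At every other ratio, solitons with arbitrarily many humps coexist at one speed and one frequency, on explicit frequency intervals. For $\gamma_1/\alpha_1\le0$, multi-hump solitons exist exactly when $\lambda_1>\lambda_2$.

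These are existence results. They give no closed forms and do not address uniqueness or stability, and Table~\ref{tab} does not exclude other hump numbers. We have not treated the sign $\alpha_1\beta_1<0$, which the explicit formulas of \cite{Das} also cover, or solutions for $\gamma<0$ in which $V$ changes sign. For $\gamma>0$, the existence theorems leave out $\kappa=2$, $\kappa\ge\nu$, and the resonance lines excluded by \eqref{NR} when $\kappa<2$.

\end{document}
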